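\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\sub}{\subseteq}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Domains of bounded representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the integral domains of finite character over which the indecomposable finitely generated torsion-free modules have bounded rank. No chain condition is assumed and the Krull dimension is arbitrary. In the local case the bound is $1$, $2$ or $3$, and it exists exactly when a form of the Drozd--Roiter conditions holds. Globally there is one further obstruction, which has no Noetherian counterpart.
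\end{abstract}

\maketitle

\section*{Introduction}

The theory of stable and divisorial domains grew out of a question about modules: when is every finitely generated torsion-free module a direct sum of ideals? This is so over Pr\"ufer domains \cite{K1}, and H.~Bass proved that a Noetherian domain with finite integral closure has this property precisely when its ideals are $2$-generated \cite{B1,B2}. The nonzero ideals of such a domain are invertible in their endomorphism rings, a property that J.~Sally and W.~Vasconcelos called stability \cite{SV}. These ideas were freed from chain conditions by E.~Matlis \cite{M}, D.~Rush \cite{Ru}, S.~Bazzoni and L.~Salce \cite{BS} and B.~Olberding \cite{O1,O2}. S.~Gabelli and G.~Picozza \cite{GP} then extended stability and total divisoriality to semistar operations, and described stability by a local condition together with finite character.

For Noetherian domains, the theorem of Bass is only the first case of a more general one. Call a finitely generated torsion-free module a \emph{lattice}, and let $\beta(R)$ be the supremum of the ranks of the indecomposable lattices over the domain $R$. Yu.~Drozd and A.~Roiter \cite{DR} and H.~Jacobinski \cite{J} found the commutative orders with finitely many indecomposable lattices. By work of E.~Green and I.~Reiner \cite{GR}, R.~Wiegand \cite{W} and N.~\c{C}imen \cite{C}, the conditions of Drozd and Roiter characterize $\beta(R)<\infty$ for all one-dimensional Noetherian local domains with finite integral closure; the possible ranks were determined by N.~Baeth and M.~Luckas \cite{BL}. G.~Leuschke and R.~Wiegand \cite{LW1} removed the finiteness of the integral closure for equicharacteristic rings with infinite residue field. These proofs depend on completions or on conductors of finite colength. As far as we know, the non-Noetherian theory has stopped at the case $\beta(R)=1$. Here we decide when $\beta(R)$ is finite for every domain of finite character. This class contains all semilocal, stable and divisorial domains.

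The main local result, Theorem \ref{local}, says that for an arbitrary local domain $(R,\m)$ with integral closure $R'$,
\[
\beta(R)<\infty\iff\beta(R)\le 3\iff
\begin{cases}
\text{finitely generated ideals are $3$-generated,}\\
\text{and $\m(R'/R)$ is uniserial.}
\end{cases}
\]
Section 1 proves that these conditions are necessary. Section 2 contains a stacked bases theorem for uniserial ring extensions. In Section 3 we show that, apart from the case where $R'/R$ has length at most $4$, the conditions force a structure to which that theorem applies.

In Section 4 we pass to domains of finite character. The local conditions are sufficient for $h$-local domains, but not in general. For a nonzero prime $P$, let $\ell(P)$ be the length of $(R'/R)_P$, and let $r(P)$ be the number of maximal ideals containing $P$ at which some finitely generated ideal needs three generators. We prove that $\beta(R)<\infty$ if and only if the local conditions hold and $\min\{\ell(P),r(P)\}$ is bounded (Theorem \ref{global}). It follows that $\beta(R)$ is $1$ or $\infty$ when $R$ is stable. On the other hand, $\beta(R)$ takes arbitrarily large finite values on two-dimensional semilocal domains.

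Two results of the Noetherian theory are used without proof; they are stated in the proofs of Lemma \ref{big} and Proposition \ref{short}.

\medskip
In what follows $R$ is a domain with quotient field $K$. The words \emph{local} and \emph{semilocal} carry no Noetherian hypothesis. We write $\mu$ for the least number of generators, and we regard a lattice as a submodule of its $K$-span. An overring is \emph{finite} if it is a lattice; the finite overrings form a directed family with union $R'$. A module is \emph{uniserial} if its submodules form a chain. Over a local ring, this means that its finitely generated submodules are cyclic. The domain $R$ has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals. Every lattice over a localization of $R$ is the localization of an $R$-lattice, so $\beta$ does not increase under localization.

We need three elementary facts.

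(A) Let $R$ be semilocal. Lattices that are isomorphic at each maximal ideal are isomorphic: clear denominators, combine the maps by the Chinese remainder theorem and apply Nakayama's lemma. Further, suppose that $R_M$-lattices $L(M)\sub K^n$ are given for all maximal $M$, with $L(M)_P=L(M')_P$ for all primes $P\sub M\cap M'$. Then $L:=\bigcap_M L(M)$ is a lattice with $L_M=L(M)$. Indeed, $L(M')_M=L(M)_{M'}$ and finite intersections commute with localization.

(B) Let $R$ be local, let $S\ne R$ be a finite overring and put $\fc:=(R:S)$. A lattice $L$ with $SL=S^n$ contains $\fc S^n$. By Nakayama's lemma, $L\mapsto\ov L:=L/\fc S^n$ is a bijection from these lattices to the finitely generated $R$-submodules of $(S/\fc)^n$ that generate it over $S/\fc$. The map $\GL_n(S)\to\GL_n(S/\fc)$ is onto. Hence isomorphism classes correspond to $\GL_n(S/\fc)$-orbits, and decompositions of $L$ correspond to decompositions of $\ov L$ induced by decompositions of $(S/\fc)^n$ into free summands.

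(C) If a prime $\mathfrak p$ of a semilocal ring $A$ is both maximal and minimal, then $A_{\mathfrak p}$ is a direct factor of $A$. Indeed, take $u\in\mathfrak p$ outside the other maximal ideals, and $z\notin\mathfrak p$ killing a power of $u$. Then $\mathfrak p$ is the only prime not containing $z$.

\section{The Drozd--Roiter conditions}

In this section $(R,\m,k)$ is a local domain. We call $R$ a \emph{DR-domain} if:
\begin{enumerate}
\item[(DR1)] every finitely generated ideal of $R$ is generated by three elements;
\item[(DR2)] the $R$-module $\m(R'/R)$ is uniserial.
\end{enumerate}
The classical second condition asks that $\m(R'/R)$ be cyclic. A DR-domain is called \emph{cubic} if $R'/R$ is not uniserial.

\begin{lemma}\label{big}
Let $S$ be an overring of $R$, and let $I$ be an ideal of $S$ that contains $\m$ and lies in the Jacobson radical of $S$. Put $D:=S/I$. If $4\le\dim_kD<\infty$, or if $D\cong k[x,y]/(x,y)^2$, then $\beta(R)=\infty$.
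\end{lemma}

\begin{proof}
For arbitrarily large $n$, there is a $k$-subspace $W\sub D^n$ with $DW=D^n$ such that $0$ and $1$ are the only idempotent matrices over $D$ preserving $W$. When $\dim_kD\ge4$ this is a theorem of Drozd, Roiter and Wiegand; see \cite{W} or \cite[Theorem 3.7]{LW2}. In the other case, take $W=k^n+(x+yH)k^n$ with $H$ a nilpotent Jordan block: the constant term of a matrix preserving $W$ commutes with $H$.

Let $L\sub S^n$ be the $R$-span of a lifting of a basis of $W$. Then $SL=S^n$. An idempotent endomorphism of $L$ extends to $S^n$ and is $0$ or $1$ modulo $I$. So it is $0$ or $1$.
\end{proof}

\begin{lemma}\label{prufer}
Assume \textup{(DR1)} or $\beta(R)<\infty$. Then $\mu(S)\le3$ for every finite overring $S$, and $R'$ is a semilocal B\'ezout domain. In particular, if $L$ is a lattice, $SL$ is free over $S$ for all large enough finite overrings $S$.
\end{lemma}

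\begin{proof}
The first assertion follows from (DR1), or from Lemma \ref{big} with $I=\m S$. It implies that $R'$ has at most three maximal ideals.

Suppose that $u\in K$ is not a root of any polynomial over $R$ with a unit coefficient. Then $R[u]/\m R[u]$ is a polynomial ring over $k$. Thus $R+Ru+Ru^2+Ru^3$ needs four generators, and Lemma \ref{big} applies to $S=R[u]_{(\m,u)}$ and $I=(\m,u^4)S$. So there is no such $u$, and $R'$ is Pr\"ufer by \cite[Theorem 67]{K2}. Being semilocal, it is B\'ezout. Hence $R'L$ is free, and a basis of it is a basis of $SL$ for large $S$.
\end{proof}

\begin{lemma}\label{three}
If $R'$ is Pr\"ufer, $\mu(S)\le3$ for every finite overring $S$, and \textup{(DR2)} holds, then \textup{(DR1)} holds.
\end{lemma}

\begin{proof}
Again $R'$ is B\'ezout. Given a nonzero finitely generated ideal, choose an isomorphic fractional ideal $I$ and a finite overring $S$ with $IS=S$. Then $Y:=S/R$ is $2$-generated and $\m Y$ is uniserial. A proper finitely generated submodule $Z$ of $Y$ has the form $Rz+(Z\cap\m Y)$. So $Z/Rz$ is uniserial, hence cyclic, and $\mu(Z)\le2$. If $I$ contains a unit of $S$, we may assume that $R\sub I\sub S$, and then $\mu(I)\le 3$.

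In general, apply the same argument over $R(X):=R[X]_{\m[X]}$. This extension preserves $\mu$. It also preserves uniseriality, since the ideals of $(R/J)(X)$ form a chain when those of $R/J$ do. If $I=(a_0,\dots,a_s)$, then $\sum a_iX^i\in IR(X)$ is a unit of $S\otimes_RR(X)$.
\end{proof}

\begin{prop}\label{nec}
If $\beta(R)<\infty$, then $R$ is a DR-domain.
\end{prop}

\begin{proof}
By the last two lemmas it is enough to prove (DR2). We adapt a reduction of \cite{DR,W}. Let $S$ be a finite overring, let $\fa\sub\m$ be a finitely generated ideal and put $\Lambda:=R+\fa S$. Since $(\fa S)^2\sub\m\Lambda$, the algebra $\Lambda/\m\Lambda$ is the sum of $k$ and an ideal of square zero. By Lemma \ref{big} it has dimension at most $2$. So $\fa(S/R)=\Lambda/R$ is cyclic.

Any two elements of $\m(R'/R)$ lie in such a module $\fa(S/R)=Rz$. If they are $rz$ and $sz$, they generate $(r,s)\fa(S/R)$, which is cyclic by what we just proved.
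\end{proof}

\section{Uniserial extensions}

In this section $(B,\n,k)$ is a local domain and $S$ is a finite overring such that $S/B$ is uniserial. The finitely generated $B$-modules between $B$ and $S$ form a chain. They have the form $B+tS$ with $t\in B$, so they are rings, and they are $2$-generated. The first lemma is a form of the known decomposition over rings with $2$-generated ideals \cite{B2,Ru}.

\begin{lemma}\label{bass}
Every $B$-lattice $N$ such that $SN$ is free is isomorphic to a direct sum of rings $B+t_iS$.
\end{lemma}

\begin{proof}
The ring $S$ has at most two maximal ideals, and a group is not the union of two proper subgroups. So we can choose a basis of $SN$ inside $N$, one element at a time. Thus $B^n\sub N\sub S^n$, and $N/B^n$ is a finitely generated submodule of $(S/B)^n\cong(B/\fc)^n$, where $\fc=(B:S)$. The ideals of $B/\fc$ form a chain, so matrices over $B/\fc$ can be diagonalized. The change of basis lifts to $\GL_n(B)$.
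\end{proof}

\begin{prop}\label{stack}
Let $\q\sub\n$ be an ideal of $B$. Assume that $\q=\n$, or that $\n/\q$ is a simple essential submodule of $S/\q$. Let $N$ be a $B$-lattice such that $SN$ is free, and let $W$ be a submodule with $\q N\sub W\sub N$. Then $N$ is a direct sum of lattices $N_i$ of rank one such that $W=\bigoplus(W\cap N_i)$.
\end{prop}

\begin{proof}
Finitely generated projective $S$-modules are free. By induction, it is enough to find an idempotent endomorphism of $N\neq0$ that has rank one and preserves $W$. Write $N=\bigoplus E_i$ as in Lemma \ref{bass}, and put $G:=B/\q$. This is a self-injective ring of length at most $2$.

\emph{Case 1: $\n N\not\sub W$.} Here $G\neq k$ and $N/W=G\oplus H$ for some $H$. The argument is modelled on the rejection lemma of Bass \cite[(7.2)]{B2}. We claim that the projection $N\to G$ lifts to a map $f\colon N\to B$. Granting this, choose $x\in N$ mapping to $(1,0)$. Then $f(x)$ is a unit and $f(W)\sub\q$, so $y\mapsto f(x)^{-1}f(y)x$ is the required idempotent.

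For the claim, it is enough to lift every map $g\colon E\to G$, where $E=B+B\omega\neq B$ lies in $S$. If $\q\omega\sub\q$, then $E/\q$ is a $G$-module and a proper essential extension of $G$, which is impossible. So $(\q\omega+\q)/\q$ contains $\n/\q$, and there is $s\in\q$ with $v:=s\omega\in\n\setminus\q$. We have $vE\sub sE\sub B\cap\n S=\n$. From $vg(1)=sg(\omega)=0$ we get $g(1)\in\n G$. Next, $vg(\omega)=(v\omega)g(1)=0$ gives $g(\omega)\in\n G$. Thus $\Hom(E,G)=\Hom(E,\n G)$ has dimension $2$ over $k$. Multiplications by $s$ and by $v$ map $E$ into $B$ and induce independent elements of this space. The claim follows.

\emph{Case 2: $\n N\sub W$.} Let $E$ be the smallest of the rings $E_i$, so that $N$ is an $E$-module. We look for $f\colon N\to E$ and $x\in N$ with $f(x)=1$ and $f(W)x\sub W$. If $E=B$, take any surjection $f$. Choose $x$ in $W$ if $f(W)=B$; otherwise $f(W)\sub\n$ and any $x$ with $f(x)=1$ will do.

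Let $E\ne B$, and let bars denote reduction modulo $\n$. Write $\ov E=k+k\omega$, and let $\lambda\colon\ov E\to k$ be the coefficient of $\omega$. Every $k$-linear form on $\ov N$ equals $\lambda\ov f$ for some $f\colon N\to E$. Indeed, write $E_i=B+B\omega_i$ and $E=B+Bt\omega_i$. Multiplications by $t$ and by $t\omega_i$ map $E_i$ into $E$ and give two independent forms on $\ov{E_i}$.

Choose $x\in N$ such that $\ov x$ and $\omega\ov x$ are linearly independent, with $x\in W$ if possible. If this is not possible, $\omega$ acts on $\ov W$ as a scalar, so $\ov W$ is an $\ov E$-submodule. Take a linear form $\varphi=\lambda\ov f$ with $\varphi(\ov x)=0$ and $\varphi(\omega\ov x)=1$; these conditions give $\ov f(\ov x)=1$. We show that $\varphi$ can be chosen so that $\ov f(\ov W)\ov x\sub\ov W$.

If $\omega\ov x\notin\ov W+k\ov x$, choose $\varphi$ to vanish on $\ov W$. Then $\ov f(\ov W)\sub k$. This suffices if $x\in W$. Otherwise $\ov f(\ov W)$ is an ideal of $\ov E$ contained in $k$, so it is zero.

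Suppose that $\omega\ov x\in\ov W+k\ov x$. If $x\in W$, then $\ov E\ov x\sub\ov W$. Otherwise $\ov W$ is killed by some $\omega-\alpha$ with $\alpha\in k$, and $\ov W\cap\ov E\ov x\neq0$. The annihilator $J$ of $\omega-\alpha$ in $\ov E$ has dimension at most one. Hence $\ov f(\ov W)\ov x\sub J\ov x=\ov W\cap\ov E\ov x$.

Finally, $f(x)\in1+\n E$ is a unit of $E$, and we replace $f$ by $f(x)^{-1}f$.
\end{proof}

\section{Local domains of bounded type}

Until Proposition \ref{short}, $(R,\m,k)$ is a cubic DR-domain and $S$ is a finite overring such that $Y:=S/R$ is not uniserial. All large enough $S$ have this property. Since $\m Y$ is uniserial, $Y$ is not cyclic. So $D:=S/\m S$ has dimension exactly $3$ over $k$.

\begin{lemma}\label{pir}
$D$ is a principal ideal ring.
\end{lemma}

\begin{proof}
We first note that $R'/S$ is uniserial. Indeed, if $Z$ is a lattice with $S\sub Z\sub R'$, then $\mu(Z/R)\le2$ by (DR1) and $Y\not\sub\m(Z/R)$ by (DR2). So $Z/S$ is cyclic.

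If the lemma fails, then $D\cong k[x,y]/(x,y)^2$ and $S$ is local, say with maximal ideal $\fN$. By Lemmas \ref{prufer} and \ref{bass}, each nonzero finitely generated ideal of $S$ is $2$-generated and isomorphic to an overring of $S$. Lift $x,y$ to $\fN$. They are independent modulo $\fN^2$, so $(x,y,z)=(x,y)$ for all $z\in\fN$. Therefore $\fN=(x,y)$ and $\m\sub\fN^2$. Since $\fN$ is isomorphic to a ring, $\fN^2\cong\fN$. Thus $\fN/\fN^3$ has length $4$ and is killed by $\m$. This contradicts (DR1) for the lattice $\fN$.
\end{proof}

The next result is the key to the local theorem. Although $R/\fc$ need not be Noetherian, it shows that $S/\fc$ has an Artinian factor that accounts for the third generator of $S$.

\begin{prop}\label{structure}
Assume that $Y$ has length at least $5$, possibly infinite, and put $\fc:=(R:S)$. Then $S/\fc=C\times G$, where $G$ is a local ring of length $1$ or $2$, and:
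\begin{enumerate}
\item[(1)] $R/\fc$ is the graph of a surjection $A\to G$, where $A$ is the image of $R$ in $C$;
\item[(2)] $C/A$ is a uniserial $R$-module;
\item[(3)] if $G$ has length $2$ and $\q_0$ is the kernel of $A\to G$, the simple module $\m A/\q_0$ is essential in $C/\q_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Bars denote classes in $Y$.

\emph{Step 1: choice of generators.} If $\m^3Y=0$, then $\m Y$ has length at most $2$ and $Y$ has length at most $4$. So $t_1t_2t_3Y\ne0$ for some $t_i\in\m$. Let $t$ be a $t_i$ for which $t_iY$ is largest; then $t^3Y\neq0$. As $tY$ is cyclic, there is $b\in S$ such that $\ov b$ is part of a minimal generating set of $Y$ and $t\ov b=0$. For \emph{every} $a\in S$ such that $1,a,b$ is a basis of $D$, we have
\begin{equation}\label{gens}
Y=R\ov a+R\ov b,\qquad tY=Rt\ov a,\qquad \m\ov b\sub\m t\ov a,\qquad \m Y=\m\ov a.
\end{equation}
The inclusion holds because $\m Y$ is uniserial and $t$ kills $\m\ov b$ but not $t\ov a$. In particular $R\ov a$ is uniserial.

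Since $tb\in R$, we have $t^2b^2\in R$. As $t^2\ov a\neq0$, the coefficient of $\ov a$ in the class of $b^2$ lies in $\m$. So $k+kb$ is a subalgebra of $D$. It is not a field, because $\dim_kD$ is odd. After replacing $b$ by $ub+r$, with $u$ a unit and $r\in R$, we may assume that one of the following holds in $D$:
\begin{enumerate}
\item[(a)] $b^2=b$ and $bD=kb$;
\item[(b)] $b^2=0$. By Lemma \ref{pir}, either $D=k[x]/(x^3)$ and $kb=kx^2$, or $D=k[x]/(x^2)\times k$ and $kb=kx$. Again $bD=kb$.
\end{enumerate}
In both cases $\fN:=\{z\in S: zb\in\m S\}$ is a maximal ideal of $S$ with residue field $k$. Put $V:=S_\fN$, choose $a$ in $\fN$, and let $\fa$ be the annihilator of $\ov a$ in $R$. Since $\m\ov b\sub R\ov a$, we have $\m\fa\sub\fc$. We claim:
\begin{equation}\label{adjust}
\text{if $w\in\m$ and $t\ov a\in Rw\ov a$, then $wb_w\in\fa$ for some $b_w\in b+\m S$.}
\end{equation}
By \eqref{gens}, $w\ov b=rw\ov a$ with $r\in\m$, so $w(b-ra)\in R$. As $(b-ra)a\in\m S$, the element $w(b-ra)$ multiplies $\ov a$ into $w\m Y=\m w\ov a$. Say the product is $sw\ov a$ with $s\in\m$. Then $b_w:=b-ra-s$ satisfies \eqref{adjust}.

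\emph{Step 2: case \textup{(b)} does not occur.} Assume (b), and let $S_1\supseteq S$ be a finite overring. The submodules $R\ov b$ and $Rt\ov a$ are incomparable, so $b\notin\m S_1$ by (DR2). The kernel of $D\to S_1/\m S_1$ is nilpotent by lying over, and every nonzero nilpotent ideal of $D$ contains $b$. So this map is injective. It is then bijective by dimension, and $S_1=S$. Hence $S=R'$ and $V$ is a valuation ring.

Now $b_t\notin\m V$, so $t\in b_tV$. Therefore $t^3\in t(tb_t)V\sub\fc V$, and $zt^3\in\fc$ for some $z\in S\setminus\fN$. The ideal $zD$ contains the local factor of $D$ at $\fN$, which is not contained in $k+kb$. So there is $a'\in zS$ such that $1,a',b$ is a basis of $D$. By \eqref{gens}, $t^3Y=Rt^3\ov{a'}=0$, a contradiction.

\emph{Step 3: the factor $G$.} We are in case (a). Thus $V/\m V=k$, and every $b_w$ is a unit of $V$. By \eqref{adjust}, $\fa V$ contains $t$ and every $w\in\m$ with $t\ov a\in Rw\ov a$. The other elements of $\m$ lie in $Rt+\fa$. Hence $\m V=\fa V$.

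The map $w\mapsto w\ov b$ embeds $\fa/\fc$ in the socle of $R\ov a$, so $\fa/\fc$ has length at most $1$. It follows that the maximal ideal $\m G=\fa G$ of $G:=V/\fc V$ is principal and has square zero. So $G$ has length at most $2$ and $R\to G$ is onto. By (C), $S/\fc=C\times G$. The intersection of $R/\fc$ with $0\times G$ is an ideal of $S/\fc$, so it is zero by the definition of $\fc$. This proves (1).

The idempotent $(0,1)$ is congruent to $b$ modulo $\m S$. So $C/A\cong(C\times G)/(A\times G)$ is a quotient of $R\ov a$, which proves (2).

By (1), the inclusion of $C$ in $C\times G$ induces $C/\q_0\cong Y$. If $G$ has length $2$, there is $w\in\fa\setminus\fc$, and $Rw\ov b$ is the simple socle of $R\ov a$. Let $y=r\ov a+s\ov b\neq0$. If $s$ is a unit, then $wy$ generates $Rw\ov b$; otherwise $y\in R\ov a$. So every nonzero submodule of $Y$ contains $Rw\ov b$, and (3) follows.
\end{proof}

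In the situation of Proposition \ref{structure}, let $B\sub S$ be the preimage of $A\times G$. It has two maximal ideals, $\n$ coming from $A$ and $\n'$ coming from $G$, and
\[
\m^2B\sub R,\qquad B_{\n'}=S_{\n'},\qquad S/B=S_\n/B_\n=C/A.
\]
Let $\q$ be the kernel of $B_\n\to A\to G$. Then $B_\n\sub S_\n$ and $\q$ satisfy the hypotheses of Proposition \ref{stack}.

A \emph{pair of rank $n$} is a couple $(N,W)$, where $N$ is a $B_\n$-lattice such that $S_\n N$ is free of rank $n$, and $W$ is a submodule with $\q N\sub W\sub N$. Its \emph{weight} is $\mu(N/W)$. A morphism $(N,W)\to(N',W')$ is a homomorphism $N\to N'$ that maps $W$ into $W'$.

\begin{prop}\label{pairs}
In the situation of Proposition \ref{structure}, the isomorphism classes of $R$-lattices $L$ with $SL$ free of rank $n$ correspond bijectively to those of the pairs $(N,W)$ of rank $n$ and weight at most $n$. Here $N=(BL)_\n$, and the correspondence respects direct sums.
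\end{prop}

\begin{proof}
We use (B). The module $\ov L\sub C^n\times G^n$ projects onto $N/\fc N\sub C^n$ and onto $G^n$. Let $W$ be the preimage in $N$ of $\ov L\cap(C^n\times0)$. It contains $\q N$, because $\q_0\times0\sub R/\fc$. By Goursat's lemma, $\ov L$ is the fibre product of $N/\fc N\to N/W$ and a surjection $G^n\to N/W$. So the weight is at most $n$. As $G$ is local, two surjections $G^n\to N/W$ differ by an automorphism of $G^n$. Hence the pair determines $L$.

Conversely, for a pair of weight at most $n$, such a fibre product exists. It is finitely generated, since $G^n$ has finite length, and it generates $C^n\times G^n$.
\end{proof}

By Proposition \ref{stack}, the pair of $L$ is a direct sum of pairs $(E_i,W_i)$ of rank one, with weights $h_i\in\{0,1,2\}$ and $\sum h_i\le n$. So the weight $0$ occurs at least as often as the weight $2$. Put $\eps(i)=1$ if $h_i=2$, put $\eps(i)=-1$ for equally many indices with $h_i=0$, and put $\eps(i)=0$ otherwise. Then $\sum\eps(i)=0$ and $h_i\le1+\eps(i)$. For a set of indices $I$ with complement $I^c$, Proposition \ref{pairs} now gives:
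\begin{equation}\label{split}
\text{if }\sum_{i\in I}\eps(i)=0,\text{ then }L\cong L_I\oplus L_{I^c},
\end{equation}
where $L_I$ is the lattice with pair $\bigoplus_{i\in I}(E_i,W_i)$. In particular, $L$ is a direct sum of lattices of rank at most $2$.

\begin{prop}\label{short}
If $R$ is a DR-domain and $R'/R$ has finite length, then $\beta(R)\le3$.
\end{prop}

\begin{proof}
We may assume that $R\neq R'$; put $\fc:=(R:R')$. The ring $R/\fc$ embeds in a finite sum of copies of $R'/R$, so it is Artinian, and $R'/\fc$ is an Artinian principal ideal ring. By \cite{Hu}, $R'/\fc$ is a quotient of a product $T_0$ of complete discrete valuation rings, one for each local factor. Let $R_0\sub T_0$ be the preimage of $R/\fc$. By Eakin's theorem, $R_0$ is a reduced one-dimensional Noetherian local ring with finite integral closure $T_0$. Since $T_0/R_0\cong R'/R$, we have $\mu(T_0)\le3$, and the radical of $T_0/R_0$ is cyclic.

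Such a ring has only finitely many indecomposable finitely generated torsion-free modules \cite{DR,GR,W,C}; see \cite[Chapter 4]{LW2}. By \cite{BL}, the ranks of these modules at the $s\le3$ minimal primes are as follows. If $s=1$, they are at most $3$. If $s=2$, they are $(i,j)$ with $i,j\le2$ and $|i-j|\le1$. If $s=3$, they are vectors of zeros and ones, or $(2,1,1)$ for a fixed ordering of the primes.

So a module of constant rank is a direct sum of modules of constant rank at most $3$. This is clear for $s\le2$. For $s=3$, each rank is congruent to $0$ or to some $\pm e_i$ modulo $(1,1,1)$. The minimal families with zero sum are $\{0\}$, $\{e_i,-e_i\}$ and $\pm\{e_1,e_2,e_3\}$, and these give constant rank at most $2$.

Given an $R$-lattice $L$, apply this to the preimage in $T_0^n$ of $\ov L\sub(R'/\fc)^n$, and conclude by (B).
\end{proof}

\begin{thm}\label{local}
The following conditions are equivalent for a local domain $(R,\m)$:
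\begin{enumerate}
\item[(i)] The ranks of the indecomposable $R$-lattices are bounded.
\item[(ii)] Every $R$-lattice is a direct sum of lattices of rank at most $3$.
\item[(iii)] Every finitely generated ideal of $R$ is $3$-generated and $\m(R'/R)$ is uniserial.
\end{enumerate}
If they hold and $R$ is not cubic, then finitely generated ideals are $2$-generated and $\beta(R)=1$. If $R$ is cubic, then $\beta(R)\ge2$, with equality whenever $R'/R$ has length at least $5$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) is clear, and (i)$\Rightarrow$(iii) is Proposition \ref{nec}.

(iii)$\Rightarrow$(ii) Given a lattice $L$, take a large finite overring $S$, so that $SL$ is free. If $R$ is not cubic, Lemma \ref{bass} applies. If $R$ is cubic and $R'/R$ has length at least $5$, then Proposition \ref{structure} applies, and \eqref{split} gives summands of rank at most $2$. The remaining case is covered by Proposition \ref{short}.

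For the lower bound we use an argument of Bass \cite{B1}. If $R$ is cubic, some ideal $(a_1,a_2,a_3)$ needs three generators. Put $L:=R^3/(R^3\cap K(a_1,a_2,a_3))$, a lattice of rank $2$ with $\mu(L)\le3$. If $L$ decomposed, one summand would be cyclic, hence free. This would give a relation among the $a_i$ with a unit coefficient, which is impossible.
\end{proof}

\section{Domains of finite character}

Let $R$ be a domain such that $R_M$ is a DR-domain for every maximal ideal $M$. We call $M$ \emph{cubic} if $R_M$ is cubic. For a prime $P$, let $\ell(P)$ be the length of the $R_P$-module $(R'/R)_P$, and let $r(P)$ be the number of cubic maximal ideals containing $P$. We call $P$ \emph{singular} if $\ell(P)>0$; otherwise $R_P$ is a valuation ring.

For $P\subsetneq M$, the module $(R'/R)_P$ is a localization of the uniserial module $M(R'/R)_M$. So it is uniserial, and the singular primes contained in $M$ form a chain. Note also that a singular prime with $\ell(P)<\infty$ contains no smaller singular prime.

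\begin{lemma}\label{semilocal}
Assume that $R$ has finite character, and let $L$ be a lattice. There is a semilocalization $R_\Sigma$ of $R$, at a finite set $\Sigma$ of maximal ideals, such that $L$ is decomposable whenever $L_\Sigma$ is.
\end{lemma}

\begin{proof}
The domain $R'$ is Pr\"ufer by Lemma \ref{prufer}, so $R'L$ is a direct sum of invertible ideals \cite{K1}. Hence $SL=I_1\oplus\dots\oplus I_n$ for some finite overring $S$ and invertible ideals $I_j$ of $S$. Let $\Sigma$ be a nonempty finite set containing the maximal ideals that contain $\fc:=(R:S)$. The ring $S/\fc$ is semilocal, so generators of the $I_j/\fc I_j$ identify $SL/\fc L$ with $(S/\fc)^n$. These quotients do not change under localization at $\Sigma$.

A nontrivial decomposition of $L_\Sigma$ gives a projection of $(S/\fc)^n$ that preserves $L/\fc L$ and has the form $ge_0g^{-1}$, where $e_0$ is the projection on the first $p$ coordinates and $0<p<n$. Multiplying $g$ by a diagonal matrix, we may assume that $\det g=1$. Then $g$ is a product of elementary matrices. These lift to automorphisms of $SL$, because the $I_j$ are projective. So the projection lifts to an idempotent of rank $p$ on $SL$. This idempotent preserves $L$, since $\fc SL\sub L$.
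\end{proof}

Assume for the moment that $R$ is semilocal. Call a finite overring $S$ \emph{adapted} if Proposition \ref{structure} applies to $R_M\sub S_M$ for each cubic $M$ with $\ell(M)=\infty$. All large enough $S$ are adapted.

Let $L$ be a lattice with $SL$ free, and let $P$ be a nonmaximal prime. By Lemma \ref{bass}, $L_P$ is a direct sum of rings $E_1(P)\sub\dots\sub E_n(P)$ between $R_P$ and $S_P$. We call these the \emph{types} of $L$ at $P$. They depend only on $L_P$ and $S$: the annihilator of the $i$-th exterior power of $(SL/L)_P$ is that of $S_P/E_i(P)$, and it determines $E_i(P)$.

\begin{lemma}\label{glue}
Let $R$ be semilocal and $S$ adapted. For each maximal ideal $M$, let $L(M)$ be an $R_M$-lattice with $S_ML(M)$ free of rank $n$. Assume that $L(M)$ and $L(M')$ have the same types at $P$ whenever $M\ne M'$ and $P\sub M\cap M'$. Then there is an $R$-lattice $L$ with $L_M\cong L(M)$ for all $M$.
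\end{lemma}

\begin{proof}
By (A), it is enough to embed each $L(M)$ in $K^n$ so that $L(M)_P=E_1(P)\oplus\dots\oplus E_n(P)$ for all $P\subsetneq M$ simultaneously. If $M$ is not cubic, use Lemma \ref{bass}. If $M$ is cubic and $\ell(M)<\infty$, use any basis of $S_ML(M)$, since $S_P=R_P$ for $P\subsetneq M$.

Otherwise, let $B\sub S_M$ be the ring defined after Proposition \ref{structure}. By Lemma \ref{bass}, $(BL(M))_\n$ is a direct sum of rings $B_\n+t_i(S_M)_\n$, where we may take $t_i\in R_M$ and arrange the rings in increasing order. Moreover $(BL(M))_{\n'}$ is free. Hence $BL(M)\cong\bigoplus(B+t_iS_M)$, by (A) applied to $B$. As $M^2B\sub R_M$, this gives $L(M)_P=\bigoplus(R_P+t_iS_P)$ for all $P\subsetneq M$.
\end{proof}

By the \emph{size} of a vector in $\mathbb N^q$ we mean the sum of its coordinates.

\begin{lemma}\label{refine}
For all $q$ and $c$ there is $c'$ with the following property. Suppose that $v\in\mathbb N^q$ is expressed, in any number of ways, as a sum of nonzero vectors of size at most $c$. Then there are nonzero vectors $v_1,\dots,v_s$ of size at most $c'$ such that the terms of each expression can be split into $s$ groups with sums $v_1,\dots,v_s$.
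\end{lemma}

\begin{proof}
Let $F$ be the finite set of nonzero vectors of size at most $c$. Consider the families $\mathcal A$ of subsets of $F$ whose real cones have a common nonzero point. For each of them, fix a nonzero vector $z_{\mathcal A}$ and write it as an $\mathbb N$-linear combination of the vectors of each member of $\mathcal A$. This is possible because the cones are rational. Let $\tau$ bound all the coefficients used.

To each expression of $v$ attach the set of vectors that occur in it at least $\tau$ times, and let $\mathcal A$ be the family of these sets. If their cones have a common nonzero point, then $z_{\mathcal A}$ is a subsum of every expression. We remove it and continue. Otherwise, $v$ is within distance $\tau c|F|$ of each of these cones. By compactness of the unit sphere, there is $\delta_{\mathcal A}>0$ such that every vector $x$ is at distance at least $\delta_{\mathcal A}\|x\|$ from one of them. There are finitely many families, so the size of $v$ is bounded in terms of $q$ and $c$.
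\end{proof}

\begin{thm}\label{global}
The following conditions are equivalent for a domain $R$ of finite character:
\begin{enumerate}
\item[(i)] The ranks of the indecomposable $R$-lattices are bounded.
\item[(ii)] $R_M$ is a DR-domain for each maximal ideal $M$, and there is an integer $d\ge1$ such that $\min\{\ell(P),r(P)\}\le d$ for all nonzero primes $P$.
\end{enumerate}
When they hold, $\beta(R)$ is bounded in terms of $d$ alone. If moreover $r(P)\le1$ for all singular $P$, every indecomposable lattice has rank $1,2,3,4$ or $6$. If no maximal ideal is cubic, then $\beta(R)=1$.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) By Lemma \ref{semilocal}, we may assume that $R$ is semilocal. Let $L$ be a lattice of rank $n$, and choose an adapted $S$ with $SL$ free.

Say that two maximal ideals are \emph{linked} if they are equal or contain a common singular prime. Say that they are \emph{strongly linked} if they are equal or contain a common prime $P$ with $\ell(P)>d$. The singular primes inside a maximal ideal form a chain. So both relations are equivalence relations, and the members of a class with more than one element contain a common prime of the corresponding kind. By (ii), a strong class contains at most $d$ cubic ideals.

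A cubic $M$ with $\ell(M)<\infty$ is linked only to itself, and $L_M$ is a direct sum of lattices of rank at most $3$. For every other $M$ there is a function $\eps_M\colon\{1,\dots,n\}\to\{-1,0,1\}$ with sum zero and with the following property. Each set $I$ on which $\eps_M$ has sum zero gives a decomposition $L_M\cong L_{M,I}\oplus L_{M,I^c}$, in which the types of $L_{M,I}$ at any $P\subsetneq M$ are the $E_i(P)$ with $i\in I$, and likewise for $I^c$. If $M$ is not cubic, take $\eps_M=0$ and use Lemma \ref{bass}. If $M$ is cubic, use \eqref{split} with the $E_i$ in increasing order; the types are computed in the proof of Lemma \ref{glue}.

Consider a class $\Gamma$ of linked ideals of this second kind. Suppose that it contains several strong classes. A singular prime shared by two of them has length at most $d$, so it is a minimal singular prime. Hence there is just one such prime $P_\Gamma$, and it lies in all members of $\Gamma$. Colour each index $i$ by $E_i(P_\Gamma)$; there are at most $d+1$ colours. If $\Gamma$ is a single strong class, use one colour.

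For a strong class $\Delta\sub\Gamma$, at most $d$ of the functions $\eps_M$, $M\in\Delta$, are nonzero. By Dickson's lemma, there are finitely many minimal zero-sum sequences in $\{-1,0,1\}^d$. So $\{1,\dots,n\}$ splits into blocks, of size bounded in terms of $d$, on which all these functions have sum zero. Count the colours in each block, and apply Lemma \ref{refine} with $q=d+1$. After merging blocks, their sizes are still bounded in terms of $d$, and the $j$-th block has the same colour counts for all $\Delta\sub\Gamma$.

Each linked class thus gives a partition of the integer $n$ into bounded parts. Apply Lemma \ref{refine} again, with $q=1$. If $n$ exceeds a bound depending only on $d$, these partitions have a common subsum $p$ with $0<p<n$. We obtain decompositions $L_M\cong L'(M)\oplus L''(M)$ in which every $L'(M)$ has rank $p$.

Let $M\neq M'$ and $P\sub M\cap M'$. Then $L'(M)$ and $L'(M')$ have the same types at $P$. This is clear if $P$ is not singular. If $M$ and $M'$ are strongly linked, we used the same set of indices for both. In the remaining case $P=P_\Gamma$, and the colour counts agree. The same holds for the lattices $L''(M)$. Lemma \ref{glue} gives $R$-lattices $L'$ and $L''$, and $L\cong L'\oplus L''$ by (A). This proves (i), with a bound depending only on $d$.

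If $r(P)\le1$ for all singular $P$, each linked class contains at most one cubic ideal. We can then use the same blocks throughout the class, so all parts are at most $3$. Every partition into such parts has the subsum $3$ if $n\ge5$ is odd, and the subsum $6$ if $n\ge8$ is even. If no maximal ideal is cubic, all parts can be taken equal to $1$.

(i)$\Rightarrow$(ii) Each $R_M$ is a DR-domain by Proposition \ref{nec}. It is enough to prove, for $n\ge2$:
\begin{equation}\label{lower}
\text{if $r(P)\ge n$ and $\ell(P)\ge n+1$, then $\beta(R)\ge n$.}
\end{equation}
After localizing, we may assume that $R$ has exactly $n$ maximal ideals $M_1,\dots,M_n$, all cubic and containing $P$. Then $P$ is not maximal and $\ell(M_j)=\infty$. Choose an adapted $S$ such that $(S/R)_P$ has length at least $n+1$. Choose $t_1,\dots,t_n\in P$ such that the rings $F_i:=R_P+t_iS_P$ are distinct and different from $R_P$.

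Fix $j$, and use the notation of Proposition \ref{pairs} for $R_{M_j}\sub S_{M_j}$. Each ring $E_i:=B_\n+t_i(S_{M_j})_\n$ is local, because $t_i\in M_j$. It needs two generators, because $F_i\neq R_P$. So we can choose $W_i\supseteq\n E_i$ such that $(E_i,W_i)$ has any prescribed weight $h_i\le2$. If $j<n$, take $h_j=2$ and $h_{j+1}=0$. In all other cases take $h_i=1$. Let $L(M_j)$ be the lattice with pair $\bigoplus_i(E_i,W_i)$. Its types at any $Q\subsetneq M_j$ are the rings $R_Q+t_iS_Q$, which do not depend on $j$. So Lemma \ref{glue} gives an $R$-lattice $L$ of rank $n$ with these localizations.

Suppose that $L=L'\oplus L''$. The types of $L'$ at $P$ are the $F_i$ with $i$ in some set $I$. The endomorphism ring of $(E_i,W_i)$ lies between $B_\n$ and $E_i$, so it is local. By the Krull--Schmidt theorem, the pair of $L'_{M_j}$ is the sum of some of the $(E_i,W_i)$, and the pair of $L''_{M_j}$ is the sum of the others. Comparing types at $P$, the first set of indices is $I$. Each of these two pairs has weight at most its rank. Therefore $j\in I$ if and only if $j+1\in I$, for each $j<n$. So $L'=0$ or $L''=0$, and \eqref{lower} is proved.
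\end{proof}

Recall that a domain of finite character is \emph{$h$-local} if each nonzero prime lies in only one maximal ideal. Divisorial domains are $h$-local \cite{He}, and so are one-dimensional Noetherian domains. The next corollary extends to all $h$-local domains the list of ranks found in \cite{BL} for Noetherian rings with finite integral closure.

\begin{cor}
Let $R$ be an $h$-local domain, for instance a divisorial domain. Then $\beta(R)<\infty$ if and only if $R_M$ is a DR-domain for each maximal ideal $M$. In this case every indecomposable lattice has rank $1,2,3,4$ or $6$.
\end{cor}

\begin{cor}
Let $R$ be a stable domain. Then $\beta(R)=1$ if the finitely generated ideals of each $R_M$ are $2$-generated, and $\beta(R)=\infty$ otherwise.
\end{cor}

\begin{proof}
The domain $R$ has finite character and its localizations are stable \cite[Theorem 3.3]{O2}; see also \cite[Section 1]{GP}. By Theorems \ref{local} and \ref{global}, it is enough to show that a stable local domain $R$ is not a cubic DR-domain. Otherwise, take $S$ and $D$ as in Lemma \ref{pir}. Let $I$ be a lattice with $IS=S$. It is invertible over the semilocal ring $E:=(I:I)\sub S$. So $I=uE$ for a unit $u$ of $S$, and $I=E$ if $1\in I$.

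A principal ideal algebra $D$ of dimension $3$ over $k$ is either of the form $k[a]$ or isomorphic to $\mathbb F_2^3$. In the first case $I=R+Ra$ is not a ring. In the second, a lattice $I\sub S$ whose image in $D$ is the subspace of vectors with coordinate sum zero satisfies $IS=S$ but contains no unit of $S$. Both cases are contradictory.
\end{proof}

\begin{rem}
(1) For each $n\ge2$ there is a two-dimensional semilocal domain with $n\le\beta(R)<\infty$.

Let $k$ be a field of characteristic zero, and put $F:=k(x)$ and $m:=n+1$. For $j=1,\dots,n$, define two valuation rings of $F(z)$. Let $U_j$ be the composite of the $z$-adic valuation with the $(x-j)$-adic valuation of $F$. Let $V_j$ be the composite of the $(z-j)$-adic valuation with the $x$-adic valuation of $F$. The intersection $T$ of these $2n$ rings is a semilocal B\'ezout domain of dimension $2$.

Let $A$ be the semilocalization of $k[x]$ at the primes $(x-j)$, and put $C:=A+zF[z]/(z^{2m})$. Reducing modulo $z^{2m}F[z]_{(z)}$ and modulo the maximal ideals of the $V_j$ gives a surjection $T\to C\times k^n$. Write $C=C_0\oplus C_1$, the even and odd parts in $z$. Let $R\sub T$ be the preimage of the graph of $C_0\to A\to k^n$, where the last map is evaluation at $1,\dots,n$.

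Then $R'=T$, the domain $R$ has $n$ maximal ideals, and $T/R\cong C_1\oplus k^n$. At each maximal ideal, $T/R$ is the direct sum of $k$ and a nonzero uniserial module. By Lemma \ref{three}, each $R_M$ is a cubic DR-domain. The preimage $P$ of the nilradical of $C_0$ has $r(P)=n$ and $\ell(P)=n+1$. Now apply Theorem \ref{global} and \eqref{lower}.

(2) The second condition in Theorem \ref{global}(ii) does not follow from the first. To see this, we combine the rings above by a device of M.~Hochster \cite{Ho}.

Let $K:=\mathbb Q(x_n,z_n:n\ge2)$, and let $k_n$ be the subfield generated by the variables other than $x_n,z_n$. Let $R_n$ be the ring of (1), built over $k_n$ in the variables $x_n,z_n$, and put $R:=\bigcap R_n$. Each nonzero element of $K$ is a unit of almost all $R_n$. The element $y_n:=z_n^{2n+2}\prod_{j=1}^n(z_n-j)$ lies in every nonzero prime of $R_n$, and it is a unit of $R_h$ for $h\ne n$. Hence $R_n=R[y_h^{-1}:h\neq n]$, and $\beta(R)=\infty$.

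Suppose that an ideal of $R$ lies in no maximal ideal of any $R_n$. It then contains elements $f_0\neq0,f_1,\dots,f_s$ that generate the unit ideal of every $R_n$. Choose $h$ with all $f_i\in k_h$, and put $g:=\sum f_iy_h^i$. Then $g$ is a unit of $R_h$. It is also a unit of each other $R_n$, because at every maximal ideal the residue of $y_h$ is transcendental over those of the $f_i$. So the ideal is $R$. Thus every maximal ideal of $R$ comes from some $R_n$. It follows that $R$ has finite character and that every $R_M$ is a DR-domain.
\end{rem}

\end{document}
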